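\documentclass{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}[1]{\interleave #1\interleave}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pd}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}{\lesssim}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

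\title[Pollution error of dispersion-corrected FEM]{Pollution Error of Dispersion-Corrected FEM\\ for the Helmholtz Equation\\ in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many finite element methods (FEM) for the Helmholtz equation are designed by dispersion analysis: the bilinear form is modified so that plane waves on a periodic mesh have a small phase difference $\Phi$. That the pollution error is then of order $\Phi$ has been proved in one dimension and observed in higher dimensions. We prove it for the impedance problem on convex polygons and polyhedra, for a general class of local modifications of Lagrange elements of any degree. If $kh$ and $\Phi$ are sufficiently small, the discrete problem is uniquely solvable and the energy error is $O(kh+\Phi)$. Within a fixed number of wavelengths of the boundary, the mesh need not be periodic and the scheme need not be corrected. A lower bound shows that the term $\Phi$ cannot be improved. In particular, the pollution term $k^3h^2$ of the linear FEM becomes $k^5h^4$ for the continuous interior penalty method on equilateral meshes, and $k^7h^6$ for a compact scheme with $9$ or $27$ points. The proof uses an elliptic projection, estimated in weighted norms and corrected by discrete plane waves.
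\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\R^d$, $d=2,3$, be a convex polygon or polyhedron with boundary $\Ga$ and outer unit normal $n$. We study finite element approximations of
\begin{equation}\label{eq:helm}
\begin{cases}
-\Delta u-k^2u=f&\text{in }\Om,\\
\ \pa_nu-\ci ku=g&\text{on }\Ga,
\end{cases}
\end{equation}
where the wave number $k\ge1$ may be large. This is the usual model for time-harmonic waves in a domain truncated by a first order absorbing boundary condition.

On a periodic mesh of size $h$, a discrete plane wave travelling in the direction $\theta$ has a wave number $k_h(\theta)$ slightly different from $k$. We call
\[
\Phi:=\max_{|\theta|=1}|k_h(\theta)-k|
\]
the phase difference. For the linear FEM in one dimension, Ihlenburg and Babu\v{s}ka \cite{IB} showed that the error consists of an interpolation error $O(kh)$ and a pollution error $O(k^3h^2)$, and that the latter has the order of $\Phi$. Many methods have since been designed to reduce $\Phi$ without adding unknowns. Examples are the Galerkin least-squares method \cite{TP}, the quasi-stabilized FEM \cite{BIPS}, compact and dispersion-minimizing stencils \cite{SingerTurkel,Sutmann,Stolk,CG}, blended quadrature \cite{AW}, and the continuous interior penalty method (CIP-FEM) with tuned parameters \cite{Wu,Han,ZhouWu}. Babu\v{s}ka and Sauter \cite{BS} proved that in two dimensions no nine-point scheme removes the pollution, and that $k^7h^6$ is the smallest order of $\Phi$ such a scheme can have.

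Dispersion analysis takes place on an infinite mesh with no source. It gives neither solvability nor an error bound for a boundary value problem. In one dimension this gap can be closed by explicit computation, as Burman, Wu, and Zhu \cite{BWZ} did for the linear CIP-FEM. In higher dimensions, the preasymptotic theory for elements of degree $p$ \cite{Wu,ZhuWu,DuWu,GS} gives the pollution term $k(kh)^{2p}$, under the condition that this quantity is small. Where that theory covers the CIP-FEM, it gives the same order for tuned parameters as for the standard FEM, although a gain of two powers of $kh$ is seen in computations \cite{ZhouWu}. Pollution is known to be eliminated when the degree \cite{MS10,MS11,GMS} or the width of the stencil \cite{Peterseim} grows like $\log k$. For dispersion-corrected schemes with a fixed stencil, we know of no stability or error estimate for \eqref{eq:helm} with $d\ge2$ that is governed by $\Phi$. Two questions therefore remain. Is such a scheme stable when $\Phi$ is small but $k(kh)^{2p}$ is large? Does the gain survive the boundary, where the mesh is not periodic and the correction fails?

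We answer both questions affirmatively. First, for every scheme satisfying the assumptions (A1)--(A3) below, we prove unique solvability and
\begin{align*}
\norm{\na(u-u_h)}&\ls(kh+\Phi)M(f,g),\\
k\norm{u-u_h}&\ls\big((kh)^2+\Phi\big)M(f,g),
\end{align*}
provided that $kh$ and $\Phi$ are sufficiently small. Here $M(f,g)$ is a norm of the data. Secondly, we show that the term $\Phi$ is attained by a plane wave. For linear and multilinear elements this determines the exact order of the worst-case energy error. Finally, we apply the theory to three schemes and obtain the pollution terms $k^5h^4$, $k^7h^6$, and $k(kh)^{2p+2}$. The results are restricted to convex domains and constant coefficients. For $p\ge2$ we do not recover the order $(kh)^p$ of the interpolation error of smooth solutions.

Our starting point is the idea of Duan and Wu \cite{DuanWu}, who studied adaptivity for the Helmholtz equation by passing to the elliptic projection of the exact solution. This projection solves a definite problem, so its error and its residuals are free of pollution. We use it to carry the boundary layer and all nonresonant frequencies over to a definite problem. What remains is a superposition of plane waves, which is the object that dispersion analysis describes. The final duality step follows Zhu and Wu \cite{ZhuWu}. We also borrow frequency splitting from \cite{MS10,GS}, the weighted energy method from \cite{Agmon}, and Bloch cell problems from \cite{Ainsworth,CV}. The new ingredients are a stability estimate with a weight concentrated at the boundary and a plane wave correction of the elliptic projection.

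In \S~\ref{s:fem} we prove the weighted stability estimate, describe the schemes, and analyze the elliptic projection. Discrete plane waves and the corrected projection are the subject of \S~\ref{s:disp}. Upper and lower error bounds are proved in \S~\ref{s:err}, and the applications are given in \S~\ref{s:ex}.

Functions are complex-valued. It is convenient to use \emph{bilinear} pairings, $(u,v)_Q:=\int_Quv$ and $\pd{u,v}:=\int_\Ga uv$. The norm of $L^2(Q)$ is $\norm{\cdot}_Q$, and the subscript is dropped for $Q=\Om$. The faces of $\Om$ are $\Ga_1,\dots,\Ga_J$, and $\norm{g}_{\frac12,\Ga}:=\sum_j\norm{g}_{H^{1/2}(\Ga_j)}$. We write $A\ls B$ or $A=O(B)$ if $|A|\le CB$, and $A\eqsim B$ if the converse holds too. The constant $C$ may depend on $\Om$, $p$, the regularity of the meshes, and the constants in (A1)--(A3), but not on $k$, $h$, or the data. Throughout,
\[
\ka:=kh
\]
is assumed to be smaller than a constant of this kind.

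\section{Modified FEM and weighted elliptic projections}\label{s:fem}
This section collects the estimates that do not depend on the periodicity of the mesh.

\subsection{Weighted stability}
Define the symmetric bilinear form
\[
a(u,v):=(\na u,\na v)-k^2(u,v)-\ci k\pd{u,v}.
\]
For $f\in L^2(\Om)$ and $g\in L^2(\Ga)$, the problem \eqref{eq:helm} has a unique weak solution $u\in H^1(\Om)$, which satisfies $a(u,v)=(f,v)+\pd{g,v}$ for all $v\in H^1(\Om)$ \cite{Melenk,CF}. We assume $\norm{g}_{\frac12,\Ga}<\infty$ and set
\[
M(f,g):=\norm f+\norm g_\Ga+k^{-\frac12}\norm g_{\frac12,\Ga}.
\]

Let $d_j$ be the affine function that equals, on $\Om$, the distance to the hyperplane containing $\Ga_j$. By convexity, $\dist(x,\Ga)=\min_jd_j(x)$ in $\Om$. Introduce the weight
\[
w(x):=\Big(1+k\sum_{j=1}^J\big(1+\delta^2k^2d_j(x)^2\big)^{-2}\Big)^{\frac12},\qquad x\in\R^d,
\]
where $\delta\in(0,\frac12]$ is a constant to be fixed in Lemma~\ref{lem:proj}. We have $1\le w^2\ls k$ everywhere, and $w^2\eqsim k$ within distance $O(1/k)$ of $\Ga$. From now on $\om$ denotes any of the weights $1$, $w$, $w^{-1}$. Each satisfies
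\begin{equation}\label{eq:weight}
|\na\om|\le\delta k\om,\qquad|D^2\om|\ls k^2\om,\qquad\om(x)\ls(1+k|x-x'|)^2\om(x').
\end{equation}
We use the norms
\[
\en v_\om^2:=\norm{\om\na v}^2+k^2\norm{\om v}^2,\qquad
\norm v_{2,\om}:=k^2\norm{\om v}+k\norm{\om\na v}+\norm{\om D^2v},
\]
and write $\en v$ when $\om=1$. A set in place of $\om$ indicates the unweighted norm on that set.

We need the classical regularity of the Neumann problem on convex polygons and polyhedra \cite{Grisvard,Dauge,MR}: if $y\in H^1(\Om)$, $\Delta y\in L^2(\Om)$, and $\pa_ny\in H^{1/2}(\Ga_j)$ for all $j$, then
\[
\norm y_{H^2(\Om)}\ls\norm{\Delta y}+\norm y_{H^1(\Om)}+\norm{\pa_ny}_{\frac12,\Ga}.
\]
Apply it to $\om y$ and note that $\pa_n(\om y)=(\ci k\om+\pa_n\om)y+\om(\pa_ny-\ci ky)$. By \eqref{eq:weight} and the trace theorem,
\begin{equation}\label{eq:reg}
\norm y_{2,\om}\ls\norm{\om\Delta y}+k\en y_\om+\norm{\om(\pa_ny-\ci ky)}_{\frac12,\Ga}.
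\end{equation}
For $y\in H^2(\Om)$ we define
\[
N(y):=k^{-1}\norm y_{2,w}+\norm{w^{-1}(\Delta y+k^2y)}.
\]

\begin{lemma}[Weighted stability]\label{lem:stab}
The solution of \eqref{eq:helm} satisfies
\[
N(u)\ls\norm{w^{-1}f}+\norm g_\Ga+k^{-\frac12}\norm g_{\frac12,\Ga}\le M(f,g).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:reg}, $u\in H^2(\Om)$, which justifies the integrations by parts below. Put
\[
P:=\int_\Om|f|\big(|\na u|+k|u|\big)+\norm g_\Ga^2\ls\norm{w^{-1}f}\en u_w+\norm g_\Ga^2 .
\]
We begin with the standard Rellich argument \cite{Melenk,CF}. Testing with $\bar u$ and taking imaginary parts gives $k^2\norm u_\Ga^2\ls P$, and hence $\norm{\pa_nu}_\Ga^2\ls P$. Place the origin inside $\Om$, so that $x\cdot n\gtrsim1$ on $\Ga$. With $\mathcal M\bar u:=x\cdot\na\bar u+\frac{d-1}2\bar u$ we have
\[
2\re(f,\mathcal M\bar u)=\en u^2+\int_\Ga(x\cdot n)\big(|\na u|^2-k^2|u|^2\big)-2\re\pd{\pa_nu,\mathcal M\bar u}.
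\]
It follows that
\begin{equation}\label{eq:rellich}
\en u^2+\norm{\na u}_\Ga^2+k^2\norm u_\Ga^2\ls P.
\end{equation}

Next fix $j$. Let $\nu:=\na d_j$, $\rho:=1+kd_j$, and
\[
A:=\norm{\rho^{-1}\pa_\nu u},\qquad B:=k\norm{\rho^{-2}u}.
\]
Let $\varphi(t):=-(1+kt)^{-1}$. Multiply the equation by $\varphi(d_j)\pa_\nu\bar u+\frac12\varphi'(d_j)\bar u$, integrate by parts, and take real parts. The terms $\int_\Om\varphi'|\na u|^2$ and $k^2\int_\Om\varphi'|u|^2$ cancel. Since $|\varphi^{(i)}|\ls k^i$, the source term and, by \eqref{eq:rellich}, all boundary terms are $O(P)$. What is left is
\[
\int_\Om\Big(\varphi'(d_j)|\pa_\nu u|^2-\tfrac14\varphi'''(d_j)|u|^2\Big)=k\big(A^2-\tfrac32B^2\big)=O(P).
\]
Integrating $\pa_\nu(\rho^{-3}|u|^2)$ over $\Om$ gives the Hardy inequality $3B^2\le2AB+k\norm u_\Ga^2$. As $2AB\le\frac23A^2+\frac32B^2$, we get $\frac32B^2\le\frac23A^2+k\norm u_\Ga^2$. Therefore $k(A^2+B^2)\ls P$. Testing the equation with $k\rho^{-4}\bar u$ now yields
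\[
k\norm{\rho^{-2}\na u}^2\ls kB^2+kAB+P\ls P.
\]
Sum over $j$ and add \eqref{eq:rellich}. This shows $\en u_w^2\ls P$, so that
\[
\en u_w\ls\norm{w^{-1}f}+\norm g_\Ga .
\]
Finally we apply \eqref{eq:reg} with $\om=w$. The bounds $w\ls k^{1/2}$ and $|\na w|\ls k^{3/2}$ give $\norm{wf}\ls k\norm{w^{-1}f}$ and $\norm{wg}_{\frac12,\Ga}\ls k^{1/2}\norm g_{\frac12,\Ga}+k\norm g_\Ga$, and the assertion follows.
\end{proof}

\begin{remark}
The lemma says that a boundary layer one wavelength thick contains only an $O(1/k)$ part of the available energy. This compensates for the factor $k$ by which the Helmholtz problem amplifies consistency errors, as long as those errors are confined to the layer.
\end{remark}

\subsection{Modified FEM}
Let $\mT_h$ be a conforming, shape-regular, quasi-uniform mesh of $\Om$ of size $h$. Its elements are simplices, parallelograms, or parallelepipeds. Let $V_h\subset H^1(\Om)$ be the Lagrange space of degree $p\ge1$, with $P_p$ on simplices and $Q_p$ on the other elements. Its nodal basis is $\{\phi_x\}$ and its nodal interpolation operator is $I_h$. Denote by $\tT$ the union of the elements that touch $T$, and by $\om_T$ the value of $\om$ at the barycenter of $T$. By \eqref{eq:weight}, $\om\eqsim\om_T$ on $\tT$.

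For a continuous, piecewise $H^2$ function $v$, with jumps $\jump{\pa_nv}$ of the normal derivative, we set
\begin{align*}
[v]_T&:=\norm v_{2,T}+h^{-\frac12}\norm{\jump{\pa_nv}}_{\pa T\setminus\Ga},\\
R_T(v)&:=[v]_T+h^{-\frac12}\norm{\pa_nv-\ci kv}_{\pa T\cap\Ga},\qquad
R_\om(v)^2:=\sum_{T\in\mT_h}\om_T^2R_T(v)^2.
\end{align*}
Thus $hR_T(v)$ dominates the residual indicator of $v$ for zero data. Standard inverse and interpolation estimates give, for $v\in V_h$ and $y\in H^2(\Om)$,
\begin{gather}
hR_T(v)\ls\en v_{\tT},\qquad h\en v_T\ls\norm v_T,\label{eq:inv}\\
\norm{y-I_hy}_T+h\norm{\na(y-I_hy)}_T+h^2[I_hy]_T\ls h^2\norm y_{2,\tT}.\label{eq:int}
\end{gather}

The methods we consider have the form: find $u_h\in V_h$ with
\begin{equation}\label{eq:fem}
a_h(u_h,v):=a(u_h,v)+\sum_{T\in\mT_h}s_T(u_h,v)=(f,v)+\pd{g,v}\qquad\forall v\in V_h .
\end{equation}
The forms $s_T$ may depend on $k$ and $h$. We make three assumptions, with fixed constants $C_s,c_s,L>0$ and $\beta\ge2$.
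\begin{itemize}
\item[(A1)] \emph{Consistency.} Each $s_T$ is bilinear and symmetric, and
\[
|s_T(z,v)|\le C_sh^2[z]_T[v]_T\qquad\forall z,v\in V_h.
\]
\item[(A2)] \emph{G\aa rding inequality.} $\re a_h(v,\bar v)+\beta k^2\norm v^2\ge c_s\en v^2$ for all $v\in V_h$.
\item[(A3)] \emph{Interior periodicity.} There is a conforming mesh $\mT^\infty$ of $\R^d$, invariant under a lattice $\Lat$, such that $h^{-1}\mT^\infty$ and $h^{-1}\Lat$ are fixed. It carries $\Lat$-invariant forms $s_T$, which satisfy (A1), and satisfy (A2) on one period cell for $\Lat$-periodic $v$. Every $T\in\mT_h$ with $\dist(T,\Ga)\ge L/k$ belongs to $\mT^\infty$ together with its neighbors, and carries the same form $s_T$ in both meshes.
\end{itemize}
We also introduce the definite forms
\[
b(z,v):=a(z,v)+\beta k^2(z,v),\qquad b_h(z,v):=a_h(z,v)+\beta k^2(z,v).
\]

\begin{lemma}[Local estimates]\label{lem:local}
The following bounds hold, also with $(b_h,b)$ in place of $(a_h,a)$.

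{\rm(i)} Let $y\in H^2(\Om)$, $y_h,v\in V_h$, and $E_T:=\norm{y_h-I_hy}_{\tT}+h^2\norm y_{2,\tT}$. Then
\[
|a_h(y_h,v)-a(y,v)|\ls\sum_TE_TR_T(v).
\]

{\rm(ii)} Let $\zeta$ be Lipschitz continuous and $z,v\in V_h$. Then
\[
|a_h(z,I_h(\zeta v))-a_h(I_h(\zeta z),v)|\ls\sum_T\norm{\na\zeta}_{L^\infty(\tT)}\big(\norm z_{\tT}\en v_{\tT}+\en z_{\tT}\norm v_{\tT}\big).
\]
\end{lemma}
\begin{proof}
(i) Let $Z:=y_h-y$. By \eqref{eq:inv} and \eqref{eq:int}, $\norm Z_T+h\norm{\na Z}_T+h^2[y_h]_T\ls E_T$. Elementwise integration by parts gives
\[
a(Z,v)=-\sum_T(Z,\Delta v+k^2v)_T+\sum_{F\not\subset\Ga}\int_FZ\jump{\pa_nv}+\pd{Z,\pa_nv-\ci kv},
\]
where $F$ runs over the faces of the mesh. Now use the trace inequality for $Z$ and (A1) for $s_T(y_h,v)$.

(ii) Write $a_h=\sum_Ta_T$, where $a_T$ collects $s_T$ and the integrals over $T$ and $\pa T\cap\Ga$. By (A1) and inverse estimates, $|a_T(z,Z)|\ls h^{-1}\en z_{\tT}\norm Z_{\tT}$ for $z,Z\in V_h$. The contribution of $T$ to the left-hand side does not change if we subtract a constant $\zeta_T$ from $\zeta$. Choosing a value of $\zeta$ on $T$, we have $\norm{I_h((\zeta-\zeta_T)v)}_{\tT}\ls h\norm{\na\zeta}_{L^\infty(\tT)}\norm v_{\tT}$, and likewise for $z$.

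The additional mass term in $b$ and $b_h$ obeys the same bounds.
\end{proof}

\subsection{Elliptic projection}
By (A2), every $y\in H^1(\Om)$ has a unique elliptic projection $P_hy\in V_h$, defined by
\begin{equation}\label{eq:Ph}
b_h(P_hy,v)=b(y,v)\qquad\forall v\in V_h .
\end{equation}
Equivalently,
\begin{equation}\label{eq:Ph2}
a_h(P_hy,v)-a(y,v)=\beta k^2(y-P_hy,v)\qquad\forall v\in V_h.
\end{equation}
The next lemma shows that $P_h$ is accurate, and local on the scale of a wavelength, as soon as $kh$ is small.

\begin{lemma}[Weighted estimates]\label{lem:proj}
If $\delta$ is a sufficiently small constant, then for $z\in V_h$ and $y\in H^2(\Om)$,
\begin{gather}
\en z_\om\ls\sup_{v\in V_h}\frac{|b_h(z,v)|}{\en v_{1/\om}},\label{eq:w1}\\
\norm{\om z}\ls\sup_{v\in V_h}\frac{|b_h(z,v)|}{R_{1/\om}(v)},\label{eq:w2}\\
\norm{\om(y-P_hy)}+h\en{y-P_hy}_\om\ls h^2\norm y_{2,\om}.\label{eq:w3}
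\end{gather}
\end{lemma}
\begin{proof}
In this paragraph the constants are independent of $\delta$. Let $U:=I_h(\om z)$ and $v:=I_h(\om\bar U)$. Since $\en{U-\om_Tz}_T\ls\delta k\om_T\norm z_T$, we have $\en U\eqsim\en z_\om$ for small $\delta$. Similarly $\en v_{1/\om}\ls\en U$. By (A2) and Lemma~\ref{lem:local}(ii),
\[
c_s\en U^2\le|b_h(U,\bar U)|\le|b_h(z,v)|+C\delta\en z_\om\en U .
\]
We fix $\delta$ so that the last term can be absorbed. This proves \eqref{eq:w1}.

Lemma~\ref{lem:local}(i) and \eqref{eq:Ph} give
\begin{equation}\label{eq:cons}
|b_h(I_hy-P_hy,v)|\ls h^2\norm y_{2,\om}R_{1/\om}(v).
\end{equation}
Together with \eqref{eq:inv} and \eqref{eq:w1}, this yields
\begin{equation}\label{eq:energy}
\en{I_hy-P_hy}_\om\ls h\norm y_{2,\om}.
\end{equation}

To prove \eqref{eq:w2}, let $\psi\in H^1(\Om)$ solve $b(\psi,v)=(\om^2\bar z,v)$ for all $v\in H^1(\Om)$. By \eqref{eq:weight}, $\re b(\psi,\om^{-2}\bar\psi)\ge\frac12\en\psi_{1/\om}^2$. Hence $k\en\psi_{1/\om}\ls\norm{\om z}$, and \eqref{eq:reg} gives $\norm\psi_{2,1/\om}\ls\norm{\om z}$. Because $\pa_n\psi-\ci k\psi=0$ on $\Ga$, interpolation estimates show that $R_{1/\om}(I_h\psi)\ls\norm\psi_{2,1/\om}$. Using \eqref{eq:inv}, and \eqref{eq:energy} with the weight $1/\om$, we obtain
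\[
R_{1/\om}(P_h\psi)\ls\norm\psi_{2,1/\om}\ls\norm{\om z}.
\]
Since $\norm{\om z}^2=b(\psi,z)=b_h(z,P_h\psi)$, \eqref{eq:w2} follows. Finally, \eqref{eq:w3} follows from \eqref{eq:int}, \eqref{eq:w2}, \eqref{eq:cons}, and \eqref{eq:energy}.
\end{proof}

\section{Dispersion and the corrected projection}\label{s:disp}
In this section we define the phase difference of \eqref{eq:fem}. We then use discrete plane waves to modify $P_h$ so that the defect in \eqref{eq:Ph2} is controlled by this phase difference.

\subsection{Discrete plane waves}
Let $V^\infty$ be the Lagrange space on $\mT^\infty$, without growth conditions, and let $V_c^\infty$ consist of its compactly supported members. Let
\[
a^\infty(z,v):=\sum_{T\in\mT^\infty}\big((\na z,\na v)_T-k^2(z,v)_T+s_T(z,v)\big).
\]
Write $e_\xi(x):=e^{\ci\xi\cdot x}$ for $\xi\in\C^d$. We call $\xi$ a \emph{discrete wave vector} if there is a nonzero $W\in V^\infty$ such that $e_{-\xi}W$ is $\Lat$-periodic and $a^\infty(W,v)=0$ for all $v\in V_c^\infty$.

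Let $x_1,\dots,x_r$ represent the nodes modulo $\Lat$. The functions $W\in V^\infty$ for which $e_{-\xi}W$ is periodic are
\[
W(\xi,c):=\sum_{j=1}^rc_j\sum_{x\in x_j+\Lat}e^{\ci\xi\cdot x}\phi_x,\qquad c\in\C^r.
\]
In particular $W(\xi,\one)=I_he_\xi$, where $\one:=(1,\dots,1)$. Let $Y$ be a period cell near the origin that is a union of elements. By translation invariance, there are a matrix $A(\xi)$ and a vector $m(\xi)$, both entire in $\xi$, such that for $x\in x_i+\Lat$,
\begin{equation}\label{eq:symbol}
a^\infty(W(\xi,c),\phi_x)=|Y|e^{\ci\xi\cdot x}(A(\xi)c)_i,\qquad(e_\xi,\phi_x)_{\R^d}=|Y|e^{\ci\xi\cdot x}m_i(\xi).
\end{equation}

\begin{lemma}[Discrete plane waves]\label{lem:bloch}
There are holomorphic functions $c(\xi)\in\C^r$ and $\lambda(\xi)\in\C$ on $\{\xi\in\C^d:|\xi|<5k\}$ such that $W_\xi:=W(\xi,c(\xi))$ satisfies
\begin{equation}\label{eq:bloch}
a^\infty(W_\xi,v)=\lambda(\xi)(e_\xi,v)_{\R^d}\qquad\forall v\in V_c^\infty,
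\end{equation}
and
\begin{equation}\label{eq:blochest}
c(\xi)=\one+O(\ka^2),\qquad\lambda(\xi)=\xi\cdot\xi-k^2+O(k^2\ka^2).
\end{equation}
A vector $\xi$ in this ball is a discrete wave vector if and only if $\lambda(\xi)=0$.
\end{lemma}
\begin{proof}
Let $a_Y$ be the part of $a^\infty$ contributed by the elements of $Y$. With the bilinear dot product, periodicity and \eqref{eq:symbol} give
\[
|Y|\,c'\cdot Ac=a_Y(W(\xi,c),W(-\xi,c')),\qquad|Y|\,c'\cdot m=(e_\xi,W(-\xi,c'))_Y.
\]
In particular $|m|\ls1$ and $\one\cdot m=1+O(\ka^2)$. The matrix entries of $a^\infty$ are $O(h^{d-2})$ and couple only nodes at distance $O(h)$, so $|A(\xi)-A(0)|\ls\ka h^{-2}$. The function $W(0,c)$ is constant only if $c$ is a multiple of $\one$. Hence the periodic G\aa rding inequality in (A3) and scaling give
\begin{equation}\label{eq:cell1}
\re\big(\bar c\cdot A(\xi)c\big)\gtrsim h^{-2}|c|^2\qquad\text{if }\one\cdot c=0 .
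\end{equation}

Let $V=W(-\xi,c')$, and let $Z$ be continuous and piecewise smooth with $e_{-\xi}Z$ periodic. As in Lemma~\ref{lem:local}(i), integration by parts over the period cell yields
\[
|(\na Z,\na V)_Y-k^2(Z,V)_Y|\ls\big(\norm Z_Y+h\norm{\na Z}_Y\big)[V]_Y,
\]
where $[V]_Y:=\sum_{T\subset Y}[V]_T$. We have $[V]_Y\ls h^{-2}|c'||Y|^{1/2}$ in general, and $[I_he_{\pm\xi}]_Y\ls k^2|Y|^{1/2}$. Taking $Z=W(\xi,c)$ and $c'=\one$, and using (A1), we find
\begin{equation}\label{eq:cell2}
|\one\cdot Ac|\ls k^2|c|.
\end{equation}
Let $\varrho:=A\one-(\xi\cdot\xi-k^2)m$. Then $|Y|\,c'\cdot\varrho$ is the sum of $\sum_{T\subset Y}s_T(I_he_\xi,V)$ and $(\na Z,\na V)_Y-k^2(Z,V)_Y$ with $Z=I_he_\xi-e_\xi$. It is therefore $O(\ka^2|Y|^{1/2}[V]_Y)$, and so
\begin{equation}\label{eq:cell3}
|\varrho|\ls k^2,\qquad|\one\cdot\varrho|\ls k^2\ka^2 .
\end{equation}

Consider the square linear system for $(z,\tau)\in\C^r\times\C$,
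\begin{equation}\label{eq:border}
Az-\tau m=F,\qquad\one\cdot z=0 .
\end{equation}
Multiplying by $\bar z$ and using \eqref{eq:cell1} gives $|z|\ls h^2(|\tau|+|F|)$. Multiplying by $\one$ and using \eqref{eq:cell2} gives $|\tau|\ls k^2|z|+|\one\cdot F|$. For small $\ka$ it follows that
\[
|z|\ls h^2|F|,\qquad|\tau|\ls\ka^2|F|+|\one\cdot F|.
\]
Thus \eqref{eq:border} is uniquely solvable. Take $F=-\varrho$, and set $c:=\one+z$ and $\lambda:=\xi\cdot\xi-k^2+\tau$. These functions are holomorphic and satisfy $Ac=\lambda m$, which is \eqref{eq:bloch}. The bounds \eqref{eq:blochest} follow from \eqref{eq:cell3}.

If $\lambda(\xi)=0$, then $\xi$ is a discrete wave vector by \eqref{eq:bloch}. Conversely, suppose $Ac'=0$ with $c'\ne0$. Write $c'=tc(\xi)+z'$ with $\one\cdot z'=0$. Then $(z',-t\lambda)$ solves \eqref{eq:border} with $F=0$. Hence $z'=0$ and $t\lambda=0$, and therefore $\lambda=0$.
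\end{proof}

Let $\theta\in\R^d$ be a unit vector. By \eqref{eq:blochest} and Rouch\'e's theorem, $t\mapsto\lambda(t\theta)$ has exactly one zero $k_h(\theta)$ in the disk $|t-k|<k/2$, and $k_h(\theta)=k+O(k\ka^2)$. This zero is the discrete wave number of dispersion analysis. By Cauchy's estimate, $\frac{d}{dt}\lambda(t\theta)=2t+O(k\ka^2)$ in the disk. Consequently
\begin{equation}\label{eq:Phi}
\Phi:=\max_{|\theta|=1}|k_h(\theta)-k|\eqsim k^{-1}\max_{|\theta|=1}|\lambda(k\theta)| .
\end{equation}

\begin{remark}\label{r:scalar}
For $p=1$ and one vertex per cell, $A(\xi)$ is the scalar symbol $\sigma(\xi)$ of the stencil, and $m=1+O(\ka^2)$. In this case $\lambda=\sigma/m$ and $\Phi\eqsim k^{-1}\max_{|\theta|=1}|\sigma(k\theta)|$.
\end{remark}

\subsection{Corrected elliptic projection}
Write $q(D/k)$ for the Fourier multiplier with symbol $q(\xi/k)$. If $|\pa^\alpha q(t)|\le C_\alpha(1+|t|)^{-|\alpha|}$ for all $\alpha$, then
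\begin{equation}\label{eq:mult}
\norm{\om\,q(D/k)U}_{\R^d}\ls C_q\norm{\om U}_{\R^d},
\end{equation}
where $C_q$ is the maximum of finitely many $C_\alpha$. To see this, divide $\R^d$ into cubes of side $1/k$. For touching cubes use Plancherel's theorem and the comparability of $\om$ on them. For the other pairs the kernel is bounded by a multiple of $C_qk^d(k|x-x'|)^{-d-3}$ \cite[Ch.~VI, \S4]{Stein}, and Young's inequality applies because of \eqref{eq:weight}.

The following lemma is the main step of the paper.

\begin{lemma}[Corrected projection]\label{lem:key}
For every $y\in H^2(\Om)$ there is $y^\sharp\in V_h$ such that
\begin{gather}
k\norm{w(y-y^\sharp)}\ls\ka^2N(y),\label{eq:key1}\\
|a_h(y^\sharp,v)-a(y,v)|\ls(\ka^2+\Phi)N(y)\norm{wv}\qquad\forall v\in V_h.\label{eq:key2}
\end{gather}
\end{lemma}
\begin{proof}
Write $N:=N(y)$ and $S:=\{x\in\Om:\dist(x,\Ga)<(L+3)/k\}$. On $S$ we have $w^{-1}\eqsim k^{-1}w$.

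\emph{Step 1: splitting of $y$.} Let $\zeta:=\prod_j\zeta_0(kd_j-L-1)$, where $\zeta_0$ is smooth, vanishes on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. Extend $U:=\zeta y$ by zero and set $G:=-\Delta U-k^2U$. The derivatives of $\zeta$ are supported in $S$, so
\begin{equation}\label{eq:UG}
k\norm{wU}_{\R^d}+\norm{w^{-1}G}_{\R^d}\ls N .
\end{equation}
Choose $\chi\in C_c^\infty(\{|t|<3\})$ with $\chi=1$ for $|t|\le2$, and define
\[
y_0:=\chi(D/k)U,\qquad y_1:=y-y_0=(1-\zeta)y+k^{-2}q(D/k)G\quad\text{in }\Om,
\]
where $q(t):=(1-\chi(t))/(|t|^2-1)$. Apply \eqref{eq:mult} to the symbols $t^\alpha\chi$ and $t^\alpha q$ with $|\alpha|\le2$. Since $(1-\zeta)y$ vanishes outside $S$, we obtain
\begin{equation}\label{eq:split}
\norm{y_0}_{2,w}\ls kN,\qquad\norm{y_1}_{2,1/w}\ls N.
\end{equation}
The second bound has the reciprocal weight. By \eqref{eq:w3} it implies
\begin{equation}\label{eq:y1}
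\norm{w^{-1}(y_1-P_hy_1)}\ls h^2N.
\end{equation}

\emph{Step 2: division of the symbol.} Let $\Lambda(t):=k^{-2}\lambda(kt)-(|t|^2-1)$ for real $t$. By \eqref{eq:blochest} and Cauchy's estimates, $\Lambda(t)$ and $c(kt)-\one$ are $O(\ka^2)$ on $|t|\le4$, together with their derivatives of each fixed order. Choose $\chi_1\in C_c^\infty(\frac12,\frac32)$ with $\chi_1(1)=1$, and let $\Lambda_1(t):=\chi_1(|t|)\Lambda(t/|t|)$. The function $\Lambda-\Lambda_1$ vanishes on the unit sphere and can be divided by $|t|^2-1$. Hence, for $|t|\le3$,
\begin{equation}\label{eq:div}
k^{-2}\lambda(kt)=(|t|^2-1)\mu(t)+\Lambda_1(t),\qquad|\Lambda_1|\ls\Phi/k,
\end{equation}
where $\mu-1$ and its derivatives are $O(\ka^2)$. The bound for $\Lambda_1$ comes from \eqref{eq:Phi}.

\emph{Step 3: approximation of $y_0$.} The Fourier transform $\hat y_0$ is integrable and supported in $|\xi|\le3k$. In the inversion formula for $y_0$, replace each plane wave by a discrete one:
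\[
y^\infty:=(2\pi)^{-d}\int_{\R^d}\frac{\hat y_0(\xi)}{\mu(\xi/k)}\,W_\xi\,d\xi\in V^\infty .
\]
By \eqref{eq:bloch} and \eqref{eq:div}, for all $v\in V_c^\infty$,
\begin{equation}\label{eq:interior}
a^\infty(y^\infty,v)=(-\Delta y_0-k^2y_0+H,v)_{\R^d},\qquad H:=k^2(\Lambda_1/\mu)(D/k)y_0 .
\end{equation}
Plancherel's theorem and \eqref{eq:UG} give
\begin{equation}\label{eq:H}
\norm H_{\R^d}\ls k\Phi\norm U_{\R^d}\ls\Phi N.
\end{equation}

Let $y_h\in V_h$ take the values of $y^\infty$ at the nodes of elements of $\mT_h\cap\mT^\infty$, and the values of $y_0$ at all other nodes. At a node $x\in x_j+\Lat$ of the first kind, $(y_h-y_0)(x)=Z_j(x)$, where
\[
Z_j:=q_j(D/k)U,\qquad q_j(t):=\big(c_j(kt)/\mu(t)-1\big)\chi(t).
\]
The symbols $q_j$ are compactly supported and are $O(\ka^2)$ with their derivatives. The Sobolev inequality gives $h^{d/2}|Z_j(x)|\ls\sum_{|\alpha|\le2}h^{|\alpha|}\norm{\pa^\alpha Z_j}_{B(x,h)}$. Summing over the nodes and using \eqref{eq:mult}, we get $\norm{w(y_h-I_hy_0)}\ls\ka^2\norm{wU}_{\R^d}\ls h^2kN$. Let $E_T$ be the quantities of Lemma~\ref{lem:local}(i) for the pair $(y_0,y_h)$. With \eqref{eq:int} and \eqref{eq:split} we conclude that
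\begin{equation}\label{eq:ET}
\norm{w(y_0-y_h)}+\Big(\sum_Tw_T^2E_T^2\Big)^{\frac12}\ls h^2kN.
\end{equation}

\emph{Step 4: the boundary layer.} For $v\in V_h$ let $v':=I_h((1-\zeta)v)$, so that $v=I_h(\zeta v)+v'$. For small $\ka$, the function $I_h(\zeta v)$ interacts only with elements at distance at least $L/k$ from $\Ga$. Hence (A3) and \eqref{eq:interior} give
\begin{equation}\label{eq:ell}
a_h(y_h,v)-a(y_0,v)=(H,I_h(\zeta v))+\ell(v),\qquad\ell(v):=a_h(y_h,v')-a(y_0,v').
\end{equation}
We claim that $R_T(v')\ls\sum_{T'\subset\tT}R_{T'}(v)$. Indeed, $\norm{(1-\zeta)v}_{2,T}\ls\norm v_{2,T}$, and $\jump{\pa_n((1-\zeta)v)}=(1-\zeta)\jump{\pa_nv}$ because $v$ is continuous. The interpolation error $v'-(1-\zeta)v$ is covered by the elementwise $H^2$ interpolation estimate. On the elements touching $\Ga$ we have $v'=v$. This proves the claim.

Moreover, $R_T(v')=0$ unless $T$ lies in the closure of $S$, where $w_T^2\eqsim k$. By Lemma~\ref{lem:local}(i) and \eqref{eq:ET},
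\[
|\ell(v)|\ls k^{-1}\sum_Tw_TE_T\,w_TR_T(v')\ls h^2N\,R_w(v).
\]
Define $z_h\in V_h$ by the definite problem $b_h(z_h,v)=\ell(v)$ for all $v\in V_h$. Then \eqref{eq:w2} with $\om=w^{-1}$ yields
\begin{equation}\label{eq:zh}
\norm{w^{-1}z_h}\ls h^2N.
\end{equation}

\emph{Step 5: conclusion.} Set $y^\sharp:=y_h+P_hy_1-z_h$. Since $w\ls kw^{-1}$, the estimates \eqref{eq:y1}, \eqref{eq:ET}, and \eqref{eq:zh} imply \eqref{eq:key1}. From \eqref{eq:Ph2}, \eqref{eq:ell}, and $a_h(z_h,v)=\ell(v)-\beta k^2(z_h,v)$ we obtain
\[
a_h(y^\sharp,v)-a(y,v)=(H,I_h(\zeta v))+\beta k^2(y_1-P_hy_1+z_h,v).
\]
The first term is $O(\Phi N\norm v)$ by \eqref{eq:H}. The second is $O(\ka^2N\norm{wv})$ by \eqref{eq:y1} and \eqref{eq:zh}. This is \eqref{eq:key2}.
\end{proof}

\section{Preasymptotic error estimates}\label{s:err}
In this section we show that $\Phi$ bounds the pollution error from above and from below.

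\subsection{Upper bounds}
We apply Lemma~\ref{lem:key} twice: to a dual solution for stability, and to $u$ for the error estimate.

\begin{theorem}[Stability and upper bounds]\label{thm:upper}
Assume {\rm(A1)--(A3)}. There is a constant $C_0>0$, independent of $k$ and $h$, such that if
\[
kh+\Phi\le C_0,
\]
then \eqref{eq:fem} has a unique solution $u_h$, and
\begin{align}
k\norm{u-u_h}+\en{P_hu-u_h}&\ls\big((kh)^2+\Phi\big)M(f,g),\label{eq:up1}\\
\en{u-u_h}&\ls(kh+\Phi)M(f,g).\label{eq:up2}
\end{align}
\end{theorem}
\begin{proof}
Let $e_h\in V_h$ be arbitrary, and let $z$ solve \eqref{eq:helm} with data $(w^2\bar e_h,0)$. By Lemma~\ref{lem:stab}, $N(z)\ls\norm{we_h}$. By \eqref{eq:key1} and the definition of $N$, also $k\norm{wz^\sharp}\ls\norm{we_h}$. The symmetry of $a_h$ and \eqref{eq:key2} give
\[
\norm{we_h}^2=a(z,e_h)\le|a_h(e_h,z^\sharp)|+C(\ka^2+\Phi)\norm{we_h}^2 .
\]
If $C_0$ is small, the last term can be absorbed, and we arrive at
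\begin{equation}\label{eq:infsup}
k\norm{we_h}\ls\sup_{v\in V_h}\frac{|a_h(e_h,v)|}{\norm{wv}}\qquad\forall e_h\in V_h.
\end{equation}
In particular, the square system \eqref{eq:fem} is uniquely solvable.

Now take $e_h=u^\sharp-u_h$. Then $a_h(e_h,v)=a_h(u^\sharp,v)-a(u,v)$. By \eqref{eq:infsup}, Lemma~\ref{lem:key}, and Lemma~\ref{lem:stab},
\[
k\norm{w(u-u_h)}\le k\norm{w(u-u^\sharp)}+k\norm{we_h}\ls(\ka^2+\Phi)M(f,g).
\]
Next, \eqref{eq:fem} and \eqref{eq:Ph} give $b_h(P_hu-u_h,v)=\beta k^2(u-u_h,v)$ for all $v\in V_h$. By (A2), $\en{P_hu-u_h}\ls k\norm{u-u_h}$. As $w\ge1$, this proves \eqref{eq:up1}. Finally, \eqref{eq:w3} gives $\en{u-P_hu}\ls hkN(u)\ls\ka M(f,g)$, and \eqref{eq:up2} follows.
\end{proof}

\begin{remark}
{\rm(i)} By \eqref{eq:blochest}, $\Phi\ls k^3h^2$ for every admissible scheme. For $p=1$ and our class of meshes, the theorem therefore reproduces the orders obtained in \cite{Wu,ZhuWu}. When $\Phi\ll k(kh)^{2p}$, it improves both the mesh condition and the pollution term of \cite{Wu,ZhuWu,DuWu}.

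{\rm(ii)} The boundary condition is imposed in the usual way and the load vector is not modified. In the layer of width $L/k$ one may use any regular mesh and set $s_T=0$, as long as (A2) holds. The layer contributes $O((kh)^2)$ to \eqref{eq:up1}, with no additional factor $k$.
\end{remark}

\subsection{Lower bounds}
The next result needs no smallness of $\Phi$. Its proof is local and does not involve the boundary.

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume {\rm(A1)--(A3)}. There are constants $k_0,c,C>0$ with the following property. For $k\ge k_0$ and sufficiently small $kh$, there is a plane wave $u=e_\xi$, with $\xi\in\R^d$, $|\xi|=k$, and data $(0,g)$, such that every solution $u_h$ of \eqref{eq:fem} satisfies
\begin{equation}\label{eq:low1}
\en{u-u_h}\ge\big(c\min\{\Phi,1\}-Ckh\big)M(0,g).
\end{equation}
If $p=1$, then
\begin{equation}\label{eq:low2}
\en{u-u_h}\gtrsim\big(kh+\min\{\Phi,1\}\big)M(0,g).
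\end{equation}
\end{theorem}
\begin{proof}
Choose $\xi$ maximizing $|\lambda|$ on the real sphere $|\xi|=k$. By \eqref{eq:Phi}, $|\lambda(-\xi)|\le|\lambda(\xi)|\eqsim k\Phi$. The boundary data are $g=\ci(\xi\cdot n-k)e_\xi$, so $M(0,g)\eqsim k$.

Fix a ball $B$ with closure in $\Om$ and a nonzero function $0\le\zeta\in C_c^\infty(B)$. For $k\ge k_0$, the ball lies in the periodic region, and all the forms below involve only elements inside $B$. Let $E:=W_\xi-u_h$ on $B$ and $v:=I_h(\zeta W_{-\xi})$. By \eqref{eq:blochest},
\[
v=\zeta e_{-\xi}+O(\ka^2),\qquad\norm{W_{-\xi}}_B\ls1,\qquad\en{W_{-\xi}}_B\ls k,\qquad\en{W_\xi-u}_B\ls k\ka .
\]
Since $f=0$ and $v$ vanishes on $\Ga$, we have $a_h(u_h,v)=0$. Hence \eqref{eq:bloch} gives
\[
|a_h(E,v)|=|\lambda(\xi)|\,|(e_\xi,v)|\gtrsim k\Phi .
\]
On the other hand, Lemma~\ref{lem:local}(ii), symmetry, and \eqref{eq:bloch} for $-\xi$ give
\[
|a_h(E,v)|\ls|\lambda(-\xi)|\,|(e_{-\xi},I_h(\zeta E))|+\en E_B\ls(\Phi+1)\en E_B .
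\]
Thus $\en E_B\gtrsim k\min\{\Phi,1\}$, and \eqref{eq:low1} follows from the triangle inequality.

Let $p=1$. Each element $T$ has an edge direction $\tau$ with $|\xi\cdot\tau|\gtrsim k$. On $T$, the derivative $\pa_\tau u_h$ is constant along lines parallel to $\tau$, whereas $|\pa_\tau^2u|\gtrsim k^2$ and $|\pa_\tau^3u|\le k^3$. For small $\ka$, Taylor's formula gives $\norm{\na(u-u_h)}_T\gtrsim k^2h|T|^{1/2}$. Hence $\en{u-u_h}\gtrsim\ka M(0,g)$. Adding a suitable multiple of this bound to \eqref{eq:low1} proves \eqref{eq:low2}.
\end{proof}

\begin{remark}
For $p=1$, $k\ge k_0$, and $kh+\Phi\le C_0$, the two theorems show that
\[
\sup_{(f,g)\ne0}\frac{\en{u-u_h}}{M(f,g)}\eqsim kh+\Phi .
\]
For any $p$, this worst-case error tends to zero along a sequence with $k\to\infty$ and $kh\to0$ if and only if $\Phi\to0$.
\end{remark}

\section{Applications}\label{s:ex}
We verify (A1)--(A3) and estimate $\Phi$ for three methods. The schemes and their dispersion relations are known. The error estimates are the new part. In each example the proof of (A2) is local, so it also gives the periodic inequality required in (A3).

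\subsection{CIP-FEM}
Let $d=2$ and $p=1$. Let $\mT^\infty$ be the mesh of equilateral triangles of side $h$, and let $\mT_h$ agree with it away from the boundary as in (A3). The CIP-FEM \cite{Wu} uses
\[
a_h(z,v)=a(z,v)+\gamma\sum_eh\int_e\jump{\pa_nz}\jump{\pa_nv},
\]
where we sum over the edges shared by two triangles of $\mT_h\cap\mT^\infty$. The value $\gamma_0:=-\sqrt3/24$ was found by dispersion analysis in \cite{Han}.

\begin{corollary}\label{cor:cip}
Let $\gamma\in\C$ with $|\gamma|\le\frac18$. If $kh+|\gamma-\gamma_0|k^3h^2+k^5h^4$ is sufficiently small, then the CIP-FEM is uniquely solvable and
\[
\en{u-u_h}\ls\big(kh+|\gamma-\gamma_0|k^3h^2+k^5h^4\big)M(f,g).
\]
For $\gamma=\gamma_0$ and $k\ge k_0$, the order $kh+k^5h^4$ is attained.
\end{corollary}
\begin{proof}
Assigning half of each edge term to each adjacent triangle gives (A1). The three unit normals $n_j$ of an equilateral triangle satisfy $\sum_j|\na v\cdot n_j|^2=\frac32|\na v|^2$, and its area is $\frac{\sqrt3}4h^2$. Hence $\sum_eh\norm{\jump{\pa_nv}}_e^2\le4\sqrt3\norm{\na v}^2$. Since $4\sqrt3/8<1$, (A2) holds with $\beta=2$.

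Let $\tau_1,\tau_2,\tau_3$ be unit vectors along the edges. The symbol of the stencil is given by
\begin{align*}
h^2\sigma(\xi)={}&\frac43\sum_j\big(1-\cos(h\xi\cdot\tau_j)\big)-\ka^2\Big(\frac12+\frac16\sum_j\cos(h\xi\cdot\tau_j)\Big)\\
&+\frac{32\gamma}{3\sqrt3}\sum_j\Big(\cos\big(\tfrac{\sqrt3}2h\xi\cdot n_j\big)-\cos\big(\tfrac12h\xi\cdot\tau_j\big)\Big)^2 .
\end{align*}
Let $|\xi|=k$, and let $\vartheta$ be the angle between $\xi$ and $\tau_1$. Up to $O(\ka^8)$, the three terms equal
\[
\ka^2-\frac{\ka^4}{16}+\frac{10+\cos6\vartheta}{5760}\ka^6,\qquad
-\ka^2+\frac{\ka^4}8-\frac{\ka^6}{128},\qquad
\frac{\sqrt3\gamma}2\Big(\ka^4-\frac{8-\cos6\vartheta}{72}\ka^6\Big).
\]
Their sum is
\[
h^2\sigma(\xi)=\frac{\sqrt3}2(\gamma-\gamma_0)\ka^4\big(1+O(\ka^2)\big)+\frac{5-4\cos6\vartheta}{5760}\ka^6+O(\ka^8).
\]
By Remark~\ref{r:scalar}, $\Phi\ls|\gamma-\gamma_0|k^3h^2+k^5h^4$, and $\Phi\eqsim k^5h^4$ for $\gamma=\gamma_0$. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
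\end{proof}

\begin{remark}
This is a two-dimensional counterpart of the estimate in \cite{BWZ}. To reach a fixed accuracy for all data, the linear FEM on these meshes needs a number of unknowns of order $k^3$. With $\gamma=\gamma_0$, the order $k^{5/2}$ is necessary and sufficient.
\end{remark}

\subsection{A compact scheme}
Let $p=1$, and let $\mT^\infty$ be the mesh of squares or cubes of side $h$. Denote by $\mathcal Q_T$ the vertex quadrature rule on such an element. For $I\subset\{1,\dots,d\}$ let $\pa_I:=\prod_{i\in I}\pa_i$, and define
\[
\ell_i(z,v):=h^{2i-2}\sum_{|I|=i}\mathcal Q_T(\pa_Iz\,\pa_Iv),\qquad i=0,1,2,3,
\]
with $\ell_3=0$ if $d=2$. On each $T\in\mT_h\cap\mT^\infty$ we replace $(\na z,\na v)_T-k^2(z,v)_T$ by
\begin{equation}\label{eq:compact}
\ell_1-\Big(\frac16+\frac{\ka^2}{180}\Big)\ell_2+\frac1{30}\ell_3-\Big(\ka^2-\frac{\ka^4}{12}+\frac{\ka^6}{360}\Big)\ell_0 .
\end{equation}
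On the other elements we set $s_T=0$. The resulting stencil has $9$ or $27$ points and is of the type studied in \cite{BIPS,SingerTurkel,Sutmann}.

\begin{corollary}\label{cor:compact}
If $kh+k^7h^6$ is sufficiently small, then the scheme \eqref{eq:compact} is uniquely solvable and
\[
\en{u-u_h}\ls(kh+k^7h^6)M(f,g).
\]
For $k\ge k_0$ this order is attained.
\end{corollary}
\begin{proof}
For multilinear $F_1,F_2$, the quadrature error for $F_1F_2$ vanishes if either factor is constant. It is therefore $O(h^2\norm{\na F_1}_T\norm{\na F_2}_T)$. This and inverse estimates give (A1).

Take the origin at the center of $T$. The monomials $\prod_{i\in I}x_i$ are mutually orthogonal for every $\ell_i$, and on such a monomial $\ell_i=4^i\binom{|I|}i\ell_0$. Hence $\ell_2(v,\bar v)\le4\ell_1(v,\bar v)$. For $\ka\le1$, the first three terms of \eqref{eq:compact} are thus bounded below by $\frac14\ell_1(v,\bar v)\ge\frac14\norm{\na v}_T^2$. The last term is $O(k^2\norm v_T^2)$, so (A2) holds.

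The symbol of $\ell_i$ is $h^{-2}S_i$, where $S_i$ is the $i$-th elementary symmetric polynomial in the numbers $2-2\cos(h\xi_j)$. Let $|\xi|=k$, and let $\pi_2,\pi_3$ be the second and third elementary symmetric polynomials in the numbers $(h\xi_j)^2$. Up to $O(\ka^8)$,
\begin{gather*}
S_1=\ka^2-\frac{\ka^4}{12}+\frac{\ka^6}{360}+\Big(\frac16-\frac{\ka^2}{120}\Big)\pi_2+\frac{\pi_3}{120},\\
S_2=\Big(1-\frac{\ka^2}{12}\Big)\pi_2+\frac{\pi_3}4,\qquad S_3=\pi_3 .
\end{gather*}
Substitution in \eqref{eq:compact} gives $h^2\sigma(\xi)=O(\ka^8)$. On a coordinate axis, $h^2\sigma(\xi)=-\ka^8/20160+O(\ka^{10})$. Thus $\Phi\eqsim k^7h^6$, and Theorems~\ref{thm:upper} and~\ref{thm:lower} apply.
\end{proof}

\begin{remark}
In two dimensions, $k^7h^6$ is the smallest phase difference possible for nine-point schemes \cite{BS}. The corollary shows that this order is also achieved by the pollution error of a boundary value problem. On a box in three dimensions, a fixed accuracy is reached with $O(k^{7/2})$ unknowns, compared with $O(k^{9/2})$ for the trilinear FEM.
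\end{remark}

\subsection{Blended quadrature}
Let $\Om$ be a box meshed by squares or cubes of side $h$, and let $p\ge1$. Evaluate the volume integrals in $a$ by the tensor product of the one-dimensional rule
\[
\frac1{p+1}\,(\text{exact integration})+\frac p{p+1}\,(\text{Gauss--Lobatto rule with $p+1$ points}).
\]
Ainsworth and Wajid \cite{AW} proved that the one-dimensional scheme with real wave number $k'$ has, for small $|k'|h$, a discrete wave number $k'\big(1+O(|k'h|^{2p+2})\big)$.

\begin{corollary}\label{cor:blend}
If $kh+k(kh)^{2p+2}$ is sufficiently small, then the blended scheme is uniquely solvable and
\[
\en{u-u_h}\ls\big(kh+k(kh)^{2p+2}\big)M(f,g).
\]
\end{corollary}
\begin{proof}
The rule is exact on $Q_p$, so (A1) follows as in Corollary~\ref{cor:compact}. For $F\in Q_p$, its value on $|F|^2$ lies between $(p+1)^{-d}\norm F_T^2$ and $C\norm F_T^2$. This gives (A2).

Let $\theta$ be a unit vector. By separation of variables, the tensor product of the one-dimensional discrete waves with wave numbers $k'=k\theta_1,\dots,k\theta_d$ solves the homogeneous equations on $\mT^\infty$. Hence there is a discrete wave vector $\xi$ with $|\xi-k\theta|\ls k\ka^{2p+2}$. By Lemma~\ref{lem:bloch} and Cauchy's estimate, $\lambda(\xi)=0$ and $|\na\lambda|\ls k$ near $k\theta$. Therefore $|\lambda(k\theta)|\ls k^2\ka^{2p+2}$, and \eqref{eq:Phi} gives $\Phi\ls k\ka^{2p+2}$. Apply Theorem~\ref{thm:upper}.
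\end{proof}

\end{document}
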